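\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fl}{(-\Delta)^{\frac{\alpha}{2}}}
\newcommand{\one}{\mathbf{1}_O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Observability of Fractional Backward Stochastic Partial Differential Equations with Applications to Null Controllability of Stochastic Systems by a Single Control}
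\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a backward stochastic partial differential equation (BSPDE) with a fractional Laplacian of order $\alpha\in(1,2)$ is observable from its first unknown alone, on any open subset of a bounded domain. The coefficient of the second unknown is only assumed bounded and adapted. Equivalently, the forward equation is null controllable by one localized control in the drift. For the Laplacian this statement is a conjecture of L\"u and Zhang, which was recently disproved. We show that it also holds for second order equations with measurable coefficients once a stable jump term, however small, is present. We first quantify the antilocality of the fractional Laplacian. We then construct an explicit linear feedback that steers every equation in a large class of nonlinear equations to zero. The range of $\alpha$ and the order of the control cost are sharp. As an application, we obtain controllability of the fractional Zakai equation.
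\end{abstract}

\section{Introduction}
This paper concerns the backward stochastic partial differential equation (BSPDE)
\begin{equation}\label{back}
\left\{\begin{aligned}
-\D u&=\big[-a\fl u+\dv(M\nabla u)+b\cdot\nabla u+cu+\sigma v\big]\D t-v\,\D W_t\quad\text{in }[0,T)\times G,\\
u&=0\ \text{ outside }G,\qquad u(T)=u_T .
\end{aligned}\right.
\end{equation}
Here $G\subset\R^d$ is open, $W$ is a Brownian motion, and the coefficients are adapted random fields. For $G=\R$, $M=0$ and $\alpha\in(1,2]$, this is the homogeneous form of the equation whose H\"older theory was developed by Ye, Li and Tang~\cite{YLT}. We ask whether the values of $u$ on a small open set $O\subset G$ control the solution, in the sense that
\begin{equation}\label{obs}
\E\int_G|u(0,x)|^2\D x\le C\,\E\int_0^T\!\!\int_O|u(t,x)|^2\D x\,\D t .
\end{equation}
The second unknown $v$ is not observed.

BSPDEs enter control theory as adjoint equations and as equations of dynamic programming (see Zhou~\cite{Zhou} and Peng~\cite{Peng}), and their regularity theory is now well developed~\cite{TW,YLT,LTY}. Inequality~\eqref{obs} is the basic quantitative question about them as adjoint equations. It is equivalent to the null controllability of
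\begin{equation}\label{forw}
\D y=\big[-\fl(ay)+\dv(M^{\top}\nabla y-by)+cy+\one h\big]\D t+\sigma y\,\D W_t
\end{equation}
by a single adapted control $h$.

For the deterministic heat equation, null controllability is due to Lebeau and Robbiano~\cite{LR} and to Fursikov and Imanuvilov~\cite{FI}. For the stochastic heat equation, early work includes~\cite{ST,BRT}. Tang and Zhang~\cite{TZ} treated bounded adapted coefficients with a second control, which acts on the noise throughout $G$. Semilinear equations were handled in the same setting in~\cite{HLP}. L\"u~\cite{Lu} removed the second control when the coefficients do not depend on $x$, and L\"u and Zhang~\cite[\S12.2]{LZ} conjectured that one control always suffices. Positive results are now known for analytic noise coefficients on the torus (L\"u and Wang~\cite{LW}, Liu and Wu~\cite{LiuWu}) and for certain spatially dependent or nonlinear cylindrical noises (Hern\'andez-Santamar\'ia and Peralta~\cite{HP}). However, Huang and Liu~\cite{HL} have disproved the conjecture, with a smooth deterministic $\sigma$ in one dimension. For the Laplacian, then, a restriction on the noise cannot be avoided.

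For deterministic fractional heat equations, the threshold for null controllability is $\alpha=1$ (see Micu and Zuazua~\cite{MZ}, Miller~\cite{Miller} and Koenig~\cite{Koenig}). The exterior Dirichlet problem was treated on an interval in~\cite{BH}, and in higher dimensions for control regions surrounding the boundary (see the survey~\cite{BWZ}). These results rest on spectral properties of a fixed operator. Such properties do not suffice for~\eqref{obs}, as the Laplacian shows.

We prove that \emph{the single control conjecture is true in the presence of stable jumps}. More precisely, \eqref{obs} holds for all bounded adapted $c$ and $\sigma$ in each of two cases:
\begin{itemize}
\item $M=0$ and $1<\alpha<2$;
\item $M$ is uniformly elliptic and merely measurable, $0<\alpha<2$, and $a$ has a positive lower bound, however small.
\end{itemize}
Thus the operators of order $\alpha<2$ and $\alpha=2$, which have parallel regularity theories in~\cite{YLT}, behave in opposite ways in control. We deduce \eqref{obs} from a stronger nonlinear theorem. One explicit linear feedback, which does not depend on the coefficients, steers to zero every equation with Lipschitz nonlinearities in the drift and in the noise. In the second case this includes quasilinear equations with gradient noise. To our knowledge, these are the first single control results for parabolic equations, on general domains and control regions, that require nothing of a multiplicative noise coefficient beyond boundedness.

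The difficulty for the Laplacian is that the effect of the control must cross the region between $O$ and the rest of $G$, where it generates noise that cannot be cancelled. Jumps avoid this crossing. We use a high gain to make the state inside $O$ follow a large negative multiple of the mass that jumps into $O$. By symmetry of the jump kernel, this produces a damping term outside $O$, while the large values of the state, and their noise, stay in $O$. A quantitative antilocality estimate shows that the damping acts on all frequencies below $\mu$ at cost $e^{C\mu}$.

Several ingredients come from earlier work. Antilocality, and its proof by the Kelvin transform, go back to M.~Riesz~\cite{Riesz}. Quantitative forms are due to R\"uland and Salo~\cite{RS} and to Garc\'ia-Ferrero and R\"uland~\cite{GR}. Our Lyapunov functional is an infinite dimensional version of stochastic backstepping~\cite{DK}. The passage from stabilization to null controllability follows~\cite{LR,CN,Xiang}; see~\cite{HLP2} for a stochastic version.

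Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:main} states the results. Section~\ref{sec:app} applies them to the fractional Zakai equation. The proofs are in Section~\ref{sec:proof}, with the elementary energy inequalities left to the Appendix.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation and spaces}
Let $W=(W^k)$ be a finite or infinite sequence of independent Brownian motions, and let $\mathbb F=(\mathcal F_t)$ be its augmented filtration. Noise coefficients take values in $\ell^2$, and products such as $\sigma v$ and $v\,\D W$ are summed over $k$. For a Hilbert space $X$, we write $\mathcal L^2_{\mathbb F}(X)$ for the predictable processes with $\E\int_0^T\|z\|_X^2\D t<\infty$. We write $\mathcal S^2_{\mathbb F}(X)$ for the continuous adapted processes with $\E\sup_t\|z\|_X^2<\infty$.

Functions on $G$ are extended by zero. Let $H=L^2(G)$. The symbols $\|\cdot\|$ and $\|\cdot\|_O$ denote the $L^2$ norms over $\R^d$ and over $O$. We work in one of two cases, and $\gamma$ denotes the order of the equation:
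\[
\text{(J) pure jumps: }\ \alpha\in(1,2),\ \gamma=\alpha;\qquad\quad
\text{(D) jumps and diffusion: }\ \alpha\in(0,2),\ \gamma=2 .
\]
Let $V$ be the closure of $C_c^\infty(G)$ in $H^{\gamma/2}(\R^d)$, with the induced norm. Then $V\subset H\subset V^*$, and $\langle\cdot,\cdot\rangle$ denotes the duality. No regularity of $\partial G$ is needed. Multiplication by a bounded Lipschitz function is bounded on $H^s(\R^d)$ for $0\le s\le1$.

Let $A$ be the self-adjoint operator in $H$ with quadratic form $\|\cdot\|_V^2$, and put $J_\Lambda=(1+\Lambda^{-2}A)^{-1}$. The spectral theorem gives
\begin{equation}\label{res}
\|J_\Lambda z\|\le\|z\|,\qquad\|J_\Lambda z\|_V\le\Lambda\|z\|,\qquad\|z-J_\Lambda z\|\le\Lambda^{-1}\|z\|_V .
\end{equation}

Solutions are variational. This means that $y$ and $u$ belong to $\mathcal S^2_{\mathbb F}(H)\cap\mathcal L^2_{\mathbb F}(V)$, that $v\in\mathcal L^2_{\mathbb F}(L^2(G;\ell^2))$, and that the equations hold in $V^*$. We use two standard facts \cite[Theorems 4.2.4 and 4.2.5]{LiuR}.
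\begin{enumerate}[(F1)]
\item Let $\cA:V\to V^*$ and $\cG:V\to L^2(G;\ell^2)$ be predictable, uniformly Lipschitz, and zero at $0$. Suppose that, for some $\kappa,C>0$,
\[
2\langle\cA(y)-\cA(y'),y-y'\rangle+\|\cG(y)-\cG(y')\|^2\le-\kappa\|y-y'\|_V^2+C\|y-y'\|^2 .
\]
Then $\D y=(\cA(y)+h)\D t+\cG(y)\D W$ has a unique solution on $[s,T]$ for every $h\in\mathcal L^2_{\mathbb F}(H)$ and $y(s)\in L^2(\Omega,\mathcal F_s;H)$.
\item Let $z\in\mathcal S^2_{\mathbb F}(H)\cap\mathcal L^2_{\mathbb F}(V)$ satisfy $\D z=\mathfrak a\,\D t+\mathfrak g\,\D W$, where $\mathfrak a\in\mathcal L^2_{\mathbb F}(V^*)$ and $\mathfrak g\in\mathcal L^2_{\mathbb F}(L^2(G;\ell^2))$. Then $\E\|z\|^2$ is absolutely continuous, with derivative $\E[2\langle\mathfrak a,z\rangle+\|\mathfrak g\|^2]$.
\end{enumerate}

\subsection{Fractional Laplacian operator}
For $\alpha\in(0,2)$ the operator $\fl$ has symbol $|\xi|^\alpha$ and bilinear form
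\[
\cE(z,\varphi)=\frac{C_\alpha}{2}\iint_{\R^d\times\R^d}\frac{(z(x)-z(x'))(\varphi(x)-\varphi(x'))}{|x-x'|^{d+\alpha}}\,\D x\,\D x',\qquad C_\alpha>0 .
\]
The nonlocal terms in \eqref{back} and \eqref{forw} act on a test function $\varphi$ as $-\cE(u,a\varphi)$ and $-\cE(ay,\varphi)$.

Given $r>0$, fix a smooth even function $k$ with $k(x)=|x|^{-d-\alpha}$ for $|x|\ge r$, and set $\cK z=k*z$. This operator is symmetric and maps $L^2(\R^d)$ boundedly into $H^2(\R^d)$. If the supports of $z$ and $\varphi$ are at distance at least $r$, then
\begin{equation}\label{disj}
-\cE(z,\varphi)=C_\alpha\langle z,\cK\varphi\rangle .
\end{equation}
This identity has no counterpart for $\alpha=2$.

\section{Main results}\label{sec:main}
\begin{assumption}\label{A:geo}
The set $O\subset G$ is open. There are numbers $0<4r\le R$ and finitely or countably many points $x_j$ such that the balls $B_{4r}(x_j)$ are disjoint and contained in $O$, and the balls $B_R(x_j)$ cover $G$.
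\end{assumption}
If $G$ is bounded, every nonempty open $O\subset G$ qualifies, with a single point $x_j$. If $G=\R^d$, every nonempty open $\mathbb Z^d$-periodic set qualifies.

All coefficients below are predictable in $(\omega,t)$ and Borel in the other variables, and $m,K>0$ are fixed. From now on, $C$ and $\kappa$ denote large and small positive constants that depend only on $d,\alpha,\gamma,r,R,m,K$.

\begin{assumption}\label{A:lin}
We have $a\ge m$ and $|a|+|\nabla a|+|M|+|b|+|c|+|\sigma|\le K$ on $\R^d$. In case (J), $M=0$ and $|\nabla b|\le K$. In case (D), $M\xi\cdot\xi\ge m|\xi|^2$ for all $\xi\in\R^d$.
\end{assumption}

Under this assumption \eqref{back} has a unique solution for each $u_T\in L^2(\Omega,\mathcal F_T;H)$, by the classical theory of coercive linear backward equations in a Gelfand triple (see~\cite{Peng}). Our first result is the observability inequality.

\begin{theorem}\label{T:obs}
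Let Assumptions \ref{A:geo} and \ref{A:lin} hold. Every solution $(u,v)$ of \eqref{back} satisfies, for $0\le s<T$,
\begin{equation}\label{obs2}
\E\|u(s)\|^2\le\exp\Big(C+C(T-s)^{-\frac1{\gamma-1}}\Big)\,\E\int_s^T\|u(t)\|_O^2\,\D t .
\end{equation}
\end{theorem}

It follows from a theorem on the nonlinear equation
\begin{equation}\label{nonlin}
\D y=\big[-\fl(ay)+\dv F(t,x,y,\nabla y)+f(t,x,y,\nabla y)+\one h\big]\D t+g(t,x,y,\nabla y)\,\D W_t
\end{equation}
in $G$, with $y=0$ outside $G$.

\begin{assumption}\label{A:non}
We have $a\ge m$ and $|a|+|\nabla a|\le K$ on $\R^d$. The random functions $F,f,g$ of $(t,x,y,\xi)$ are $K$-Lipschitz in each of $y$ and $\xi$, and they vanish at $(y,\xi)=(0,0)$. In case (J), $f$ and $g$ do not depend on $\xi$, and $F=-by$ with $|b|+|\nabla b|\le K$ on $\R^d$. In case (D),
\[
2\big(F(t,x,y,\xi)-F(t,x,y,\xi')\big)\cdot(\xi-\xi')-|g(t,x,y,\xi)-g(t,x,y,\xi')|^2\ge m|\xi-\xi'|^2 .
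\]
\end{assumption}
The last condition is the usual stochastic parabolicity. Equation \eqref{forw} is a special case of \eqref{nonlin}.

To define the feedback, we translate fixed radial profiles to the points $x_j$ and obtain smooth functions $\zeta,\chi:\R^d\to[0,1]$ with
\begin{align*}
\zeta&=1\text{ on }\textstyle\bigcup_jB_r(x_j),&\zeta&=0\text{ outside }\textstyle\bigcup_jB_{2r}(x_j),\\
\chi&=0\text{ on }\textstyle\bigcup_jB_{3r}(x_j),&\chi&=1\text{ outside }\textstyle\bigcup_jB_{4r}(x_j).
\end{align*}
For $\mu\ge1$ and $\Lambda=e^\mu$, set
\begin{equation}\label{feed}
S_\mu y=\zeta^2\,\cK\big(\chi J_\Lambda(\chi y)\big),\qquad\Phi_\mu y=-\Lambda^5\,\one\,\big(y+\Lambda S_\mu y\big).
\end{equation}
The smoothing $J_\Lambda$ only serves to respect the boundary condition. Apart from it, $S_\mu y$ is the localized jump flux $\zeta^2(x)\int\chi^2(x')y(x')|x-x'|^{-d-\alpha}\D x'$. The operator $\Phi_\mu$ does not involve the coefficients of the equation.

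\begin{theorem}\label{T:main}
Let Assumptions \ref{A:geo} and \ref{A:non} hold. Let $0\le s<T$ and $y(s)\in L^2(\Omega,\mathcal F_s;H)$.
\begin{enumerate}[(i)]
\item There are $\kappa_*,\mu_*>0$, depending only on $d,\alpha,\gamma,r,R,m,K$, such that for $\mu\ge\mu_*$ the solution of \eqref{nonlin} with $h=\Phi_\mu y$ satisfies
\begin{equation}\label{stab}
\E\big[\|y(t)\|^2+\|h(t)\|^2\big]\le e^{15\mu-\kappa_*\mu^\gamma(t-s)}\,\E\|y(s)\|^2,\qquad t\ge s .
\end{equation}
\item There is an adapted control $h$ for which $y(T)=0$ almost surely and
\begin{equation}\label{cost}
\E\int_s^T\|h(t)\|^2\D t\le\exp\Big(C+C(T-s)^{-\frac1{\gamma-1}}\Big)\,\E\|y(s)\|^2 .
\end{equation}
\item Put $\tau=\min(T-s,1)$ and $t_n=s+(1-2^{-n})\tau$ for $n\ge0$. Let $h=\Phi_{\mu_n}y$ on $[t_n,t_{n+1})$, where
\[
\mu_n=(n+1)(t_{n+1}-t_n)^{-\frac1{\gamma-1}},
\]
and let $h=0$ after time $s+\tau$. This feedback does not depend on the coefficients, nor on $m$ and $K$. It produces a control $h\in\mathcal L^2_{\mathbb F}(H)$ with $y(T)=0$ almost surely.
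\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:traj}
Let Assumptions \ref{A:geo} and \ref{A:non} hold, except that $F,f,g$ need not vanish at $(0,0)$. Let $\bar y$ be a solution of \eqref{nonlin} with $h=0$. From every initial state, the feedback of Theorem \ref{T:main}(iii) applied to $y-\bar y$ gives $y(T)=\bar y(T)$ almost surely.
\end{corollary}
\begin{proof}
The difference solves \eqref{nonlin} with $F$ replaced by $F(t,x,\bar y+y,\nabla\bar y+\xi)-F(t,x,\bar y,\nabla\bar y)$, and likewise for $f$ and $g$. These random functions satisfy Assumption \ref{A:non}.
\end{proof}

The exponent in \eqref{obs2} and the condition $\alpha>1$ in case (J) cannot be improved.

\begin{proposition}\label{P:sharp}
Let $G=\R^d$, $\alpha\in(0,2)$, $a=1$ and $b=c=\sigma=0$, and suppose that $O$ is disjoint from some ball. Take either $M=0$ and $\gamma=\alpha$, or $M=I$ and $\gamma=2$. Let $\mathcal C(T)\in(0,\infty]$ be the best constant in \eqref{obs}. Then for all small $T$,
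\[
\mathcal C(T)\ge\exp\big(\kappa_0T^{-\frac1{\gamma-1}}\big)\ \text{ if }\gamma>1,\qquad\mathcal C(T)=\infty\ \text{ if }\gamma\le1,
\]
where $\kappa_0>0$ does not depend on $T$.
\end{proposition}

\begin{remark}
By the counterexample in~\cite{HL}, the theorems fail for $\alpha=2$ in case (J), and for $a=0$ in case (D). Hence $(1,2)$ is the exact range of orders in $(0,2]$ for which they hold in the pure jump case. In case (D) the jumps matter even without noise, since unique continuation can fail for local operators with H\"older continuous $M$~\cite{KMiller}.
\end{remark}

\begin{remark}
Since $c$ and $\sigma$ are only bounded, Theorem \ref{T:obs} applies to the difference of two solutions of a semilinear BSPDE that is Lipschitz in $(u,v)$. Compared with~\cite{YLT}, we assume less on $c$ and $\sigma$, and we allow $a$ to be random. On the other hand, we require $a$, and in case (J) also $b$, to be Lipschitz rather than H\"older continuous in $x$.
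\end{remark}

\section{Application: Controllability of the fractional Zakai equation}\label{sec:app}
Consider a signal driven by an $\alpha$-stable process, $1<\alpha<2$, and observed in white noise. Under the reference probability the observation is a Brownian motion, which we take as $W$. The unnormalized conditional density of the signal solves
\begin{equation}\label{zakai}
\D p=\big[-\fl(ap)-\dv(bp)\big]\D t+\sigma p\,\D W_t\qquad\text{in }\R^d;
\end{equation}
see \cite[Section 4]{YLT} for $d=1$ and $a=a(t)$. The drift $b$ is random because it contains the control of the signal. The coefficient $\sigma$ is the observation function. It must depend on $x$ if the observation is to carry any information, so results for space independent noise say nothing about filtering. Equation \eqref{zakai} with a source $\one h$ is the case $G=\R^d$, $M=0$, $c=0$ of \eqref{forw}.

\begin{theorem}\label{T:zakai}
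Let Assumptions \ref{A:geo} and \ref{A:lin} hold.
\begin{enumerate}[(i)]
\item Let $\bar y$ solve \eqref{forw} with $h=0$. For every $y(0)\in H$ there is $h\in\mathcal L^2_{\mathbb F}(H)$ such that $y(T)=\bar y(T)$ almost surely.
\item If two solutions of \eqref{back} have the same $u$ on $(0,T)\times O$, then they coincide.
\item For every $y(0)\in H$, the states $y(T)$ reached by controls $h\in\mathcal L^2_{\mathbb F}(H)$ are dense in $L^2(\Omega,\mathcal F_T;H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Corollary \ref{C:traj}. For (ii), apply \eqref{obs2} to the difference. It vanishes at every $s<T$, hence at $T$ by continuity, and then the difference of the $v$'s vanishes too.

For (iii), note that the drift operators in \eqref{back} and \eqref{forw} are transposes of each other. The polarized form of (F2) therefore gives
\begin{equation}\label{dual}
\E\langle u(T),y(T)\rangle-\E\langle u(s),y(s)\rangle=\E\int_s^T\langle u,\one h\rangle\,\D t ,
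\end{equation}
because the cross variation $\langle v,\sigma y\rangle$ cancels the term $\sigma v$. By linearity we may take $y(0)=0$. If $u_T$ is orthogonal to all reachable states, \eqref{dual} shows that $u=0$ on $(0,T)\times O$. Then $u_T=0$ by (ii).
\end{proof}

By (i), a filter started from a wrong prior can be made to agree exactly with the true filter at time $T$. The correction is a signed source that is supported in $O$ and adapted to the observation. By (ii), for given dynamics and running cost, the adjoint state of the partially observed control problem on $(0,T)\times O$ determines the terminal cost. Both statements hold for every bounded measurable observation function.

\section{Proof of the main results}\label{sec:proof}
\subsection{Quantitative antilocality}
The following deterministic estimate says that the jump flux into the balls $B_r(x_j)$ detects all frequencies below $\lambda$ at cost $e^{C\lambda}$.

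\begin{lemma}\label{L:anti}
Let $z\in H^{\gamma/2}(\R^d)$ vanish on $\bigcup_jB_{3r}(x_j)$ and outside $\bigcup_jB_R(x_j)$. Then for all $\lambda\ge1$,
\begin{equation}\label{anti}
\|z\|\le C\lambda^{-\gamma/2}\|z\|_{H^{\gamma/2}}+e^{C\lambda}\|\zeta\cK z\| .
\end{equation}
\end{lemma}
\begin{proof}
After a dilation, $r=1$. In Steps 1 to 3 we fix $j$ and translate $x_j$ to the origin, so that $z=0$ on $B_3$. Put
\[
\beta=d+\alpha,\qquad N=\int|z(x)|\,|x|^{-\beta}\D x,\qquad D=\|\cK z\|_{L^2(B_1)} .
\]
We may assume that $N>0$.

\emph{Step 1: analytic continuation.} Let $|x|\ge3$, and let $x'\in\mathbb C^d$ with $|x'|<1$. Then $\sum_i(x_i-x_i')^2=|x|^2(1+\vartheta)$ with $|\vartheta|\le7/9$. Hence $\cK z$ extends from $B_1$ to a holomorphic function $\Psi$ on the complex unit ball, with $|\Psi|\le CN$.

By Cauchy's estimates, $|\nabla\Psi|\le CN$ on $B_{3/4}$. If $|\Psi(x')|=\ell$ at a point $x'\in\overline{B}_{1/2}$, then $|\Psi|\ge\ell/2$ on a real ball of radius $\kappa\ell/N$ about $x'$. It follows that
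\[
\sup_{\overline B_{1/2}}|\Psi|\le CD^{\frac2{d+2}}N^{\frac d{d+2}} .
\]
We now use the two-constants theorem. If a holomorphic function is bounded by $L$ in a disc and by $\ell\le L$ on a diameter, then it is bounded by $\ell^{\theta_1}L^{1-\theta_1}$ on the concentric disc of half the radius, where $\theta_1\in(0,1)$ is absolute. Apply this in each variable in turn, in the polydisc of radius $1/(2\sqrt d)$. With $\rho=1/(4\sqrt d)$ and some $\theta=\theta(d)\in(0,1)$, we obtain
\begin{equation}\label{twoc}
\Psi_*:=\sup\{|\Psi(x')|:\ x'\in\mathbb C^d,\ \max_i|x_i'|\le\rho\}\le CD^\theta N^{1-\theta}.
\end{equation}

\emph{Step 2: the Kelvin transform.} Let $X(x)=x/|x|^2$. Let $\nu$ be the image under $X$ of the signed measure $z(x)|x|^{-\beta}\D x$. We claim that
\begin{equation}\label{four}
\Big|\int e^{i\xi\cdot X}\nu(\D X)\Big|\le Ce^{C|\xi|}\,\Psi_*,\qquad\xi\in\R^d .
\end{equation}

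On real homogeneous polynomials of degree $n$, consider the inner product
\[
[P,Q]=P(\partial)Q(0)=\sum_{|\iota|=n}\iota!\,P_\iota Q_\iota ,
\]
where $P_\iota$ and $Q_\iota$ are the coefficients. Each $P$ can be written as $\sum_{2l\le n}Q_l$, where $Q_l=|X|^{2l}Z_l$ and $Z_l$ is harmonic and homogeneous of degree $n-2l$ \cite[Chapter IV]{SW}. The $Q_l$ are mutually orthogonal, because multiplication by $|X|^2$ is adjoint to $\Delta$. Take $P=(e\cdot X)^n$ with $|e|=1$. Then $[Q_l,Q_l]\le[P,P]=n!$.

We have $\Delta|x|^{-\beta-2i}=(\beta+2i)(\alpha+2+2i)|x|^{-\beta-2i-2}$. We also have Hobson's identity
\[
Z(\partial)\,\phi(|x|^2)=2^p\phi^{(p)}(|x|^2)\,Z(x),
\]
valid for $Z$ harmonic and homogeneous of degree $p$. Differentiating $|x-x'|^{-\beta}$ in $x'$ at $x'=0$, we find
\[
Q_l(\partial)\Psi(0)=\Gamma_l\int Q_l\,\D\nu,\qquad
\Gamma_l=\prod_{i=0}^{l-1}(\beta+2i)(\alpha+2+2i)\prod_{i=0}^{n-2l-1}(\beta+2l+2i)\ge n!\,.
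\]
Cauchy's estimates give $|\partial^\iota\Psi(0)|\le\iota!\,\rho^{-n}\Psi_*$ for $|\iota|=n$. By the Cauchy--Schwarz inequality,
\[
|Q_l(\partial)\Psi(0)|\le[Q_l,Q_l]^{\frac12}\Big(\sum_{|\iota|=n}\iota!\Big)^{\frac12}\rho^{-n}\Psi_*\le n!\,(n+1)^{\frac d2}\rho^{-n}\Psi_* .
\]
Summing over $l$ gives $|\int(e\cdot X)^n\D\nu|\le(n+1)^{1+d/2}\rho^{-n}\Psi_*$. Since $\nu$ has compact support, we may sum the exponential series, and \eqref{four} follows.

\emph{Step 3: a local estimate.} Fix $\eta\in C_c^\infty(\{2<|x|<R+1\})$ with $\eta=1$ on $\{3\le|x|\le R\}$. Define $\tilde z$ by $\tilde z(X(x))=|x|^\beta\eta(x)^2z(x)$, so that
\[
\|\eta z\|^2=\int\tilde z\,\D\nu .
\]
The function $\tilde z$ is supported in $\{(R+1)^{-1}\le|X|\le1/2\}$, where the inversion is a smooth diffeomorphism. Thus $\|\tilde z\|\le C\|\eta z\|$ and $\|\tilde z\|_{H^{\gamma/2}}\le C\|\eta z\|_{H^{\gamma/2}}$.

Let $\varphi$ be a Schwartz function with $0\le\hat\varphi\le1$, $\hat\varphi=1$ on $B_1$ and $\hat\varphi=0$ outside $B_2$. Put $z_1=\tilde z*\lambda^d\varphi(\lambda\,\cdot)$. By Fourier inversion, \eqref{four}, \eqref{twoc} and Young's inequality,
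\[
\Big|\int z_1\,\D\nu\Big|\le e^{C\lambda}D^\theta N^{1-\theta}\|\eta z\|\le\big(e^{C'\lambda}D+\lambda^{-1}N\big)\|\eta z\| .
\]
Next, $\|\tilde z-z_1\|\le C\lambda^{-\gamma/2}\|\tilde z\|_{H^{\gamma/2}}$. We use this on the part of $\supp\nu$ where $|X|\ge(R+2)^{-1}$. On the set $|X|<(R+2)^{-1}$ we are at a fixed distance from $\supp\tilde z$, so there $|\tilde z-z_1|=|z_1|\le C\lambda^{-1}\|\eta z\|$. Altogether,
\begin{equation}\label{loc}
\|\eta z\|^2\le\big(e^{C\lambda}D+C\lambda^{-1}N\big)\|\eta z\|+C\lambda^{-\gamma/2}\|z\|_{L^2(B_{R+2})}\|\eta z\|_{H^{\gamma/2}} .
\end{equation}

\emph{Step 4: summation.} Write $\eta_j,N_j,D_j$ for the quantities attached to $x_j$. The points $x_j$ are $8$-separated, so the balls $B_{R+2}(x_j)$ have bounded overlap. By the support assumption on $z$ and the definition of $\zeta$,
\[
\|z\|^2\le\sum_j\|\eta_jz\|^2\le C\|z\|^2,\qquad\sum_jD_j^2\le\|\zeta\cK z\|^2 .
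\]
Since $\beta>d$, the Cauchy--Schwarz inequality gives
\[
\sum_jN_j^2\le C\int|z(x)|^2\sum_j|x-x_j|^{-\beta}\,\D x\le C\|z\|^2 .
\]
Finally, $\sum_j\|\eta_jz\|_{H^{\gamma/2}}^2\le C\|z\|_{H^{\gamma/2}}^2$. This is clear for the exponents $0$ and $1$, and it follows for $\gamma/2$ by interpolation. Sum \eqref{loc} over $j$, apply the Cauchy--Schwarz inequality, and divide by $\|z\|$. As $\lambda^{-1}\le\lambda^{-\gamma/2}$, we obtain \eqref{anti}.
\end{proof}

\subsection{Rapid stabilization: backstepping method}
Write \eqref{nonlin} as $\D y=(\cA(y)+\one h)\D t+\cG(y)\D W$, where
\[
\langle\cA(y),\varphi\rangle=-\cE(ay,\varphi)-\int F(y,\nabla y)\cdot\nabla\varphi+\int f(y,\nabla y)\varphi,\qquad\cG(y)=g(y,\nabla y).
\]
We suppress the variables $(\omega,t,x)$. In case (J) the term with $F$ is the pairing of $H^{1/2}$ with $H^{-1/2}$. The next lemma, proved in the Appendix, contains everything we use about the equation.

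\begin{lemma}\label{L:energy}
Let Assumption \ref{A:non} hold, and let $y,y'\in V$.
\begin{enumerate}[(a)]
\item We have
\[
\|\cA(y)-\cA(y')\|_{V^*}+\|\cG(y)-\cG(y')\|\le C\|y-y'\|_V,\qquad\|\chi\cG(y)\|\le C\big(\|\chi y\|_V+\|y\|\big).
\]
\item For $\eta=1$ and for $\eta=\chi$, with $z=y-y'$,
\[
2\langle\cA(y)-\cA(y'),\eta^2z\rangle+\|\eta(\cG(y)-\cG(y'))\|^2\le-\kappa\|\eta z\|_V^2+C\|z\|^2 .
\]
\item If $\phi\in V$ is supported in $\supp\zeta$, then $\chi\cG(y+\phi)=\chi\cG(y)$ and
\[
\langle\cA(y+\phi),\chi^2y\rangle=\langle\cA(y),\chi^2y\rangle+C_\alpha\langle a\phi,\cK(\chi^2y)\rangle .
\]
\end{enumerate}
\end{lemma}

We have $\cA(0)=0$ and $\cG(0)=0$, and $\Phi_\mu$ is bounded on $H$. By (a), (b) and (F1), both the open loop and the closed loop equations are therefore well posed.

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
\emph{Step 1: change of unknown.} Write $S=S_\mu$. The function $Sy$ lies in $H^2(\R^d)$ and is supported in $\supp\zeta$, which is at distance at least $2r$ from $\R^d\setminus G$. Hence $Sy\in V$. By \eqref{res},
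\begin{equation}\label{S}
\|Sy\|_V\le C\|\chi y\|,\qquad\|S^*y\|_V\le C\Lambda\|y\| ,
\end{equation}
where $S^*y=\chi J_\Lambda(\chi\mathbf 1_G\cK(\zeta^2y))$ is the adjoint of $S$ in $H$. In particular, $I+\Lambda S$ acts boundedly on $V$, $H$ and $V^*$. So does multiplication by $\chi$.

Put $w=y+\Lambda Sy$, so that $h=-\Lambda^5\one w$. Since $\chi\zeta=0$,
\begin{equation}\label{w}
\chi w=\chi y,\qquad Sw=Sy,\qquad y=w-\Lambda Sw,\qquad\|y\|\le C\Lambda\|w\|,\qquad\|w\|\le C\Lambda\|y\| .
\end{equation}
Our Lyapunov functional is
\[
\mathcal V=\|\chi y\|^2+\Lambda^{-4}\|w\|^2 .
\]
By (F2), $\frac{\D}{\D t}\E\mathcal V=\E[I_1+\Lambda^{-4}I_2]$, where
\begin{align*}
I_1&=2\langle\cA(y),\chi^2y\rangle+\|\chi\cG(y)\|^2-2\Lambda^5\|\chi w\|_O^2,\\
I_2&=2\langle\cA(y),w+\Lambda S^*w\rangle+\|\cG(y)+\Lambda S\cG(y)\|^2-2\Lambda^5\langle(I+\Lambda S)\one w,w\rangle .
\end{align*}
The estimates that follow hold pointwise in $(\omega,t)$.

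\emph{Step 2: estimate of $I_1$.} Apply Lemma \ref{L:energy}(c) at the point $w$, with $\phi=-\Lambda Sw$. Then apply Lemma \ref{L:energy}(b) to the pair $(w,0)$, with $\eta=\chi$. This gives
\[
I_1\le-\kappa\|\chi w\|_V^2+C\|w\|^2-2C_\alpha\Lambda\langle aSw,\cK(\chi^2w)\rangle-2\Lambda^5\|\chi w\|_O^2 .
\]
The error term here is $C\|w\|^2$, and not the much larger $C\|y\|^2$. This is where we use that the noise and the nonlinearities are local.

Put $q=\zeta\cK(\chi^2w)$. Then $Sw=\zeta(q+q')$, where $q'=\zeta\cK\big(\chi(J_\Lambda-I)(\chi w)\big)$. By \eqref{res}, $\|q'\|\le C\Lambda^{-1}\|\chi w\|_V$. Since $m\le a\le K$,
\[
\langle aSw,\cK(\chi^2w)\rangle=\langle a(q+q'),q\rangle\ge\frac m2\|q\|^2-C\Lambda^{-2}\|\chi w\|_V^2 .
\]
Therefore
\begin{equation}\label{I1}
I_1\le-(\kappa-C\Lambda^{-1})\|\chi w\|_V^2-\kappa\Lambda\|q\|^2+C\|w\|^2-2\Lambda^5\|\chi w\|_O^2 .
\end{equation}

\emph{Step 3: estimate of $I_2$.} By \eqref{S} and \eqref{w},
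\[
w+\Lambda S^*w=y+\Lambda(Sw+S^*w),\qquad\|\Lambda(Sw+S^*w)\|_V\le C\Lambda^2\|w\| .
\]
By \eqref{S} and Lemma \ref{L:energy}(c) and (a),
\[
\Theta:=\|\Lambda S\cG(y)\|\le C\Lambda\|\chi\cG(y)\|=C\Lambda\|\chi\cG(w)\|\le C\Lambda\big(\|\chi w\|_V+\|w\|\big).
\]
We now use Lemma \ref{L:energy}(a), Lemma \ref{L:energy}(b) with $\eta=1$, and Young's inequality. The first two terms of $I_2$ add up to at most
\[
-\kappa\|y\|_V^2+C\|y\|^2+C\|y\|_V\big(\Lambda^2\|w\|+\Theta\big)+\Theta^2\le C\Lambda^4\|w\|^2+C\Lambda^2\|\chi w\|_V^2 .
\]
The function $S(\one w)$ is supported in $O$, and its norm is at most $C\|\chi w\|_O$. So the last term of $I_2$ is at most
\[
-2\Lambda^5\|w\|_O^2+C\Lambda^6\|\chi w\|_O\|w\|_O\le-\Lambda^5\|w\|_O^2+C\Lambda^7\|\chi w\|_O^2 .
\]
Hence
\begin{equation}\label{I2}
\Lambda^{-4}I_2\le C\|w\|^2+C\Lambda^{-2}\|\chi w\|_V^2-\Lambda\|w\|_O^2+C\Lambda^3\|\chi w\|_O^2 .
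\end{equation}

\emph{Step 4: conclusion.} For large $\Lambda$, \eqref{I1} and \eqref{I2} give
\[
I_1+\Lambda^{-4}I_2\le-\kappa\Big(\|\chi w\|_V^2+\Lambda\|q\|^2+\Lambda\|w\|_O^2\Big)+C\|w\|^2 .
\]
The function $z=\chi^2w$ satisfies the hypotheses of Lemma \ref{L:anti}, and $\|z\|_V\le C\|\chi w\|_V$. Since $\chi=1$ outside $O$, we also have $\|w\|^2\le\|z\|^2+\|w\|_O^2$. Thus there is a constant $C_0$ such that, for all $\lambda\ge1$,
\[
\lambda^\gamma\|w\|^2\le C\|\chi w\|_V^2+e^{C_0\lambda}\big(\|q\|^2+\|w\|_O^2\big).
\]
Choose $\lambda=\mu/C_0$, so that $e^{C_0\lambda}=\Lambda$. Since $\mathcal V\le2\|w\|^2$, for large $\mu$ we get
\[
I_1+\Lambda^{-4}I_2\le-(\kappa\mu^\gamma-C)\|w\|^2\le-\kappa_*\mu^\gamma\,\mathcal V .
\]
Consequently $\E\mathcal V(t)\le e^{-\kappa_*\mu^\gamma(t-s)}\E\mathcal V(s)$. By \eqref{w}, $\mathcal V\le C\|y\|^2$ and
\[
\|y\|^2+\|h\|^2\le C\Lambda^{10}\|w\|^2\le C\Lambda^{14}\mathcal V .
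\]
This proves \eqref{stab} for $\mu\ge\mu_*$, once $\mu_*$ is large enough.
\end{proof}

\subsection{Null controllability and observability}
\begin{proof}[Proof of Theorem \ref{T:main}(ii) and (iii)]
Let $\tau$ and $t_n$ be as in (iii). Put $\tau_n=t_{n+1}-t_n=2^{-n-1}\tau$ and $\varrho=2^{1/(\gamma-1)}$. Fix $L_*\ge\max(\mu_*,1)$ with $\kappa_*L_*^{\gamma-1}\ge15+32\varrho$. On $[t_n,t_{n+1})$ we use the feedback
\[
h=\Phi_{\mu_n}y,\qquad\mu_n=L_n\tau_n^{-\frac1{\gamma-1}},
\]
where $L_n=L_*$ for (ii) and $L_n=n+1$ for (iii). In both cases $\mu_n\ge L_n$, $\mu_n\to\infty$, and $\mu_{n+1}\le2\varrho\mu_n$. Solving on successive intervals defines $y$ and $h$ on $[s,s+\tau)$.

Let $n_0$ be the first index with $L_{n_0}\ge L_*$. For $n\ge n_0$, \eqref{stab} gives
\[
\E\|y(t_{n+1})\|^2\le e^{(15-\kappa_*L_n^{\gamma-1})\mu_n}\E\|y(t_n)\|^2\le e^{-16\mu_{n+1}}\E\|y(t_n)\|^2 .
\]
Using \eqref{stab} once more, we find for $n>n_0$ and $t\in[t_n,t_{n+1})$ that
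\begin{equation}\label{tail}
\E\big[\|y(t)\|^2+\|h(t)\|^2\big]\le e^{-\mu_n}\,\E\|y(t_{n_0})\|^2 .
\end{equation}
On the finitely many earlier intervals the feedback is a bounded operator. So $h$, extended by zero after $s+\tau$, belongs to $\mathcal L^2_{\mathbb F}(H)$.

The open loop solution with this control is continuous on $[s,T]$. By uniqueness it equals $y$ before time $s+\tau$. By \eqref{tail} it vanishes at $s+\tau$, and by uniqueness it stays zero afterwards. This proves (iii) and the first claim of (ii).

In (ii) we have $n_0=0$. Then \eqref{stab} and \eqref{tail} give $\E\|h(t)\|^2\le e^{15\mu_0}\E\|y(s)\|^2$ for all $t$, where $\mu_0=L_*(2/\tau)^{1/(\gamma-1)}$. As $h$ vanishes outside an interval of length at most one, \eqref{cost} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:obs}]
Equation \eqref{forw} satisfies Assumption \ref{A:non}, with $F=M^\top\xi-by$, $f=cy$ and $g=\sigma y$. Apply Theorem \ref{T:main}(ii) with $y(s)=u(s)$. Since $y(T)=0$, the duality identity \eqref{dual} gives
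\[
\E\|u(s)\|^2=-\E\int_s^T\langle u,\one h\rangle\,\D t\le\Big(\E\int_s^T\|u\|_O^2\,\D t\Big)^{\frac12}\Big(\E\int_s^T\|h\|^2\,\D t\Big)^{\frac12}.
\]
Inserting \eqref{cost} yields \eqref{obs2}.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Proposition \ref{P:sharp}]
We use wave packets, in the spirit of~\cite{Koenig}. We may assume that $O\cap B_\rho=\emptyset$ for some $\rho>0$. We may also use complex solutions, since \eqref{obs} applies to their real and imaginary parts. Let $\psi(\xi)=|\xi|^\alpha$ if $M=0$, and $\psi(\xi)=|\xi|^\alpha+|\xi|^2$ if $M=I$. For deterministic $u_T$, the solution is given by $\hat u(t)=e^{-(T-t)\psi}\hat u_T$ and $v=0$.

Let $L\ge1$ and $n\in\mathbb N$. Take a smooth probability density $\varphi$ supported in $B_{L/4}$, with $\|\nabla\varphi\|_{L^1}\le C/L$. Put $B=B_{nL/4}(nLe_1)$ and $\hat u_T=\mathbf 1_B*\varphi^{*n}$. Then $\hat u_T$ is supported in $B_{nL/2}(nLe_1)$ and has integral $|B|$, so $\|\hat u_T\|\ge2^{-d/2}|B|^{1/2}$. Moreover,
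\[
\|\partial_i^l\hat u_T\|\le(C/L)^l|B|^{1/2},\qquad l\le n .
\]
The function $e^{-(T-t)\psi}$ is holomorphic, and bounded by $1$, within complex distance $\kappa nL$ of this support. There its derivatives of order $l\le n$ are bounded by $l!\,(C/(nL))^l\le(C/L)^l$. By Leibniz's rule and Plancherel's theorem,
\[
\|x_i^nu(t)\|\le C(C/L)^n\|u_T\| .
\]
On $O$ we have $\max_i|x_i|\ge\rho/\sqrt d$. Fixing $L$ large, we obtain $\|u(t)\|_O\le Ce^{-n}\|u_T\|$. On the other hand, $\|u(0)\|^2\ge e^{-C_1Tn^\gamma}\|u_T\|^2$ for some $C_1$ that depends on $L$. Thus
\[
\mathcal C(T)\ge\kappa T^{-1}\exp(2n-C_1Tn^\gamma)\qquad\text{for all }n .
\]
If $\gamma\le1$ and $T$ is small, let $n\to\infty$. If $\gamma>1$, take $n=\lfloor(C_1T)^{-1/(\gamma-1)}\rfloor$.
\end{proof}

\appendix
\section*{Appendix}
\subsection*{Proof of Lemma \ref{L:energy}}
(a) We have $|\cE(az,\varphi)|\le C\|z\|_V\|\varphi\|_V$, because $a$ is bounded and Lipschitz and $\alpha\le\gamma$. In case (J), since $\alpha>1$,
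\[
\Big|\int bz\cdot\nabla\varphi\Big|\le C\|bz\|_{H^{1/2}}\|\varphi\|_{H^{1/2}}\le C\|z\|_V\|\varphi\|_V .
\]
The other bounds follow from the Lipschitz conditions. In case (D) we also use $\|\chi\nabla y\|\le\|\nabla(\chi y)\|+C\|y\|$.

(b) Let the subscripts $1$ and $2$ denote values at $x$ and $x'$. Expanding both sides verifies the identity
\[
(a_1z_1-a_2z_2)(\eta_1^2z_1-\eta_2^2z_2)=\big(\sqrt{a_1}\,\eta_1z_1-\sqrt{a_2}\,\eta_2z_2\big)^2-z_1z_2\big(\sqrt{a_1}\,\eta_2-\sqrt{a_2}\,\eta_1\big)^2 .
\]
The last square is at most $C\min(1,|x-x'|^2)$, which is integrable against $|x-x'|^{-d-\alpha}\D x'$. Hence
\[
\cE(az,\eta^2z)\ge\cE(\sqrt a\,\eta z,\sqrt a\,\eta z)-C\|z\|^2 .
\]

In case (J), the right side is at least $\kappa\|\eta z\|_V^2-C\|z\|^2$, since $a^{-1/2}$ is bounded and Lipschitz. For smooth $z$, and then by density,
\[
\int bz\cdot\nabla(\eta^2z)=\int z^2\Big(b\cdot\nabla(\eta^2)-\frac12\dv(\eta^2b)\Big)\le C\|z\|^2 .
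\]
The terms with $f$ and $g$ are at most $C\|z\|^2$. This proves (b) in case (J).

In case (D), we only use $\cE(az,\eta^2z)\ge-C\|z\|^2$. Let $\delta F,\delta f,\delta g$ denote the differences of the values at $(y,\nabla y)$ and $(y',\nabla y')$. By Assumption \ref{A:non},
\[
2\,\delta F\cdot\nabla z-|\delta g|^2\ge m|\nabla z|^2-C|z||\nabla z|-C|z|^2 .
\]
Therefore
\[
\int\Big(-2\,\delta F\cdot\nabla(\eta^2z)+2\eta^2z\,\delta f+\eta^2|\delta g|^2\Big)\le-m\|\eta\nabla z\|^2+C\|z\|\,\|\eta\nabla z\|+C\|z\|^2 .
\]
Young's inequality and $\|\nabla(\eta z)\|\le\|\eta\nabla z\|+C\|z\|$ complete the proof.

(c) The supports of $\zeta$ and $\chi$ are at distance at least $r$. So $y+\phi=y$ in a neighbourhood of $\supp\chi$, and the terms with $F$, $f$ and $g$ do not change. The nonlocal term changes by $-\cE(a\phi,\chi^2y)$, which equals $C_\alpha\langle a\phi,\cK(\chi^2y)\rangle$ by \eqref{disj}.\qed

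\end{document}
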